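# An optimal bound on the CP violating couplings $\bar\tau\tau V$ induced by flavor changing spin-0 exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutral spin-0 sector that couples the tau to a lighter lepton $\ell$ gives both leptons an electric dipole moment (EDM) at one loop. It is proved here that the tau form factor obeys $|d_\tau(s)|\le (m_\ell/m_\tau)|d_\ell|$ for all $\sqrt s\ge10.52$ GeV. The inequality holds for every positive spectral density, so it covers a particle of any mass and an unparticle with or without a mass gap. Its constant is optimal, and a weaker version holds down to the $\tau^+\tau^-$ threshold. Barring cancellations in the muon EDM, the direct muon limit gives $|d_\tau|<7.2\times10^{-21}\,e$ cm at Belle II and $|d_\tau^W|<3.2\times10^{-22}\,e$ cm for the weak electric dipole moment (WEDM). For a gapless unparticle, the tau lifetime gives much stronger limits that no cancellation can evade. The values near $10^{-18}\,e$ cm previously reported for this mechanism are excluded.

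## I. Introduction

The Cabibbo–Kobayashi–Maskawa phase accounts for the CP violation observed so far, but it gives the charged leptons negligible dipole moments. A nonzero EDM or WEDM of the tau would therefore signal new physics. Belle finds $\mathrm{Re}\,d_\tau=(-0.62\pm0.63)\times10^{-17}\,e$ cm at $\sqrt s=10.58$ GeV [1], and ALEPH gives $|\mathrm{Re}\,d_\tau^W|<0.5\times10^{-17}\,e$ cm [2]. The electron EDM implies $|d_\tau|\lesssim4\times10^{-19}\,e$ cm [3,4], provided that the tau dipole is a contact interaction.

Light mediators do not satisfy this condition, since their form factors are complex and depend on $s$. This has been studied recently for flavor conserving scalars [5,6]. For a local four-tau interaction, the matching onto the electron EDM is now known at four loops [7].

Flavor changing spin-0 unparticles were considered in Refs. [8,9], where $d_\tau$ was found to reach $10^{-18}\,e$ cm as the scaling dimension approaches 2. Tau weak dipole moments from scalars of definite mass were studied in Ref. [10]. The same couplings are known to generate a muon EDM, for both heavy [11] and light [12] mediators. For a very heavy mediator, exchanging the lepton labels in the formula of Ref. [11] gives $d_\tau\simeq(m_\mu/m_\tau)d_\mu$ to leading logarithmic accuracy.

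Below, this asymptotic estimate is turned into an inequality valid for all mediator spectra, with exact lepton masses and at the energies where the tau form factors are measured. To my knowledge, no such inequality has been given before.

## II. Overview of unparticles and general spin-0 sectors

Let $\mathcal O$ be a Hermitian, electroweak neutral spin-0 operator with $\langle\mathcal O\rangle=0$. Its flavor changing interaction is

$$\mathcal L=\mathcal O\,\bar\tau(\lambda_S+\lambda_P\gamma_5)\ell+\text{H.c.},\qquad \ell=e,\mu. \tag{1}$$

At second order in the couplings, only its propagator is needed. This has the Källén–Lehmann form

$$\Delta_F(k^2)=\int_0^\infty\frac{\rho(t)\,dt}{k^2-t+i0},\qquad\rho\ge0. \tag{2}$$

A particle of mass $M$ has $\rho=\delta(t-M^2)$. An unparticle [13] of dimension $1<d_{\mathcal U}<2$ has

$$\rho(t)=\frac{A_{d_{\mathcal U}}}{2\pi\Lambda_{\mathcal U}^{2d_{\mathcal U}-2}}\;t^{d_{\mathcal U}-2}, \tag{3}$$

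with the usual positive normalization $A_{d_{\mathcal U}}$. Breaking scale invariance can introduce a gap [14] or modify $\rho$ at large $t$. Unless stated otherwise, I assume only that $\rho\ge0$ and that the induced EDM of $\ell$ is finite.

## III. The EDM and WEDM form factors

Consider the vertex of an on-shell fermion $f$ with $V=\gamma,Z$, with a fermion $i$ in the loop. Let $q=p'-p$ and $s=q^2$. The gauge coupling is $e\gamma^\mu(g_V-g_A\gamma_5)$, where $g_V=-1$ for the photon and $g_V\simeq-0.0443$ for the $Z$.

Terms in the numerator that are even in $m_i$ depend only on $|\lambda_S|^2+|\lambda_P|^2$ and $\mathrm{Re}(\lambda_S\lambda_P^*)$, so they conserve CP. Terms linear in $m_i$ contain

$$(\lambda_S+\lambda_P\gamma_5)(\lambda_S^*-\lambda_P^*\gamma_5)=|\lambda_S|^2-|\lambda_P|^2-2i\,\mathrm{Im}(\lambda_S\lambda_P^*)\gamma_5 .$$

Let $x$ be the Feynman parameter of the scalar line. The Dirac equation reduces the CP odd vector part to a multiple of $(1-x)(p+p')^\mu\gamma_5$, which the Gordon identity converts into the dipole structure. The CP odd axial part is proportional to $q^\mu$ and drops out. The result is

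$$d_f^V(s)=\frac{e\,g_V\,m_i\,\mathrm{Im}(\lambda_S\lambda_P^*)}{8\pi^2}\int_0^\infty dt\,\rho(t)\,I_{fi}(s,t), \tag{4}$$

$$I_{fi}(s,t)=\int_0^1\!dx\int_0^{1-x}\!\!dy\,\frac{1-x}{xt+(1-x)m_i^2-x(1-x)m_f^2-y(1-x-y)s-i0}. \tag{5}$$

Inserting Eq. (3) reproduces the formula of Refs. [8,9]. The same coupling factor appears for $(f,i)=(\tau,\ell)$ and $(\ell,\tau)$. I write $d_\tau(s)=d_\tau^\gamma(s)$, $d_\tau^W=d_\tau^Z(m_Z^2)$ and $d_\ell=d_\ell^\gamma(0)$ for the contributions of Eq. (1).

**Main result.** *If $0<m_\ell\le0.06\,m_\tau$, then for all $s\ge4m_\tau^2$ and all $t\ge0$,*

$$|I_{\tau\ell}(s,t)|\le C(s)\,I_{\ell\tau}(0,t),\qquad C(s)=\max\left\{1,\frac{35\,m_\tau^2}{s-4m_\ell^2}\right\}. \tag{6}$$

*Consequently, for every $\rho\ge0$ and all complex $\lambda_{S,P}$,*

$$|d_\tau(s)|\le C(s)\,\frac{m_\ell}{m_\tau}\,|d_\ell|,\qquad |d_\tau^W|\le|g_V^Z|\,\frac{m_\ell}{m_\tau}\,|d_\ell|. \tag{7}$$

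*Wherever $C(s)=1$, and in particular for $\sqrt s\ge10.52$ GeV, the constant cannot be lowered.*

Equation (7) follows by integrating Eq. (6) against $\rho$. The rest of this section proves Eq. (6) and its optimality.

**The loop function as an average.** Define

$$\delta=m_f^2-m_i^2,\qquad \sigma=s-4m_i^2,\qquad D=(t-\delta)^2+t\sigma .$$

The substitutions $x=w/(1+w)$ and $y=(1-x)(1+r)/2$ give

$$I_{fi}=\int_0^\infty\!dw\int_0^1\!\frac{dr}{(1+w)^2E},\qquad E=Q(w)-\frac{(1-r^2)s}{4},\qquad Q=tw^2+(t-\delta)w+m_i^2 .$$

The $i0$ prescription is implemented by giving $m_i^2$ a small negative imaginary part at fixed $\delta$. Following the general method of differentiating with respect to a mass [15], consider $G=I_{fi}-(t+\delta)\partial_tI_{fi}$. Using $Q'^2-4t(Q-s/4)=D$, one checks that its integrand is a total derivative:

$$\frac1{(1+w)^2E}+\frac{(t+\delta)w}{(1+w)E^2}=\partial_w\!\left[\frac1E\left(\frac{(t-\delta)Q'}{D}-\frac1{1+w}\right)\right]+\partial_r\!\left[\frac{2t(t-\delta)\,r}{DE}\right].$$

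The boundary terms give

$$G=\frac{2tN}{D},\qquad N=(t-\delta)\int_0^\infty\frac{dw}{Q}+\frac\sigma2\int_0^1\frac{dr}{m_i^2-(1-r^2)s/4}. \tag{8}$$

From now on $m_\tau=1$, $m=m_\ell\le0.06$ and $I=I_{\tau\ell}$, so that $\delta=1-m^2\ge0.9964$. Introduce

$$v=\frac{t-\delta}{t+\delta},\qquad a=\frac{(t-\delta)^2}{t}=\frac{4\delta v^2}{1-v^2},\qquad c=\frac{t-\delta}{2m\sqrt t},\qquad s=4m^2\cosh^2\xi .$$

Note that $a=4m^2c^2$. The integrals in Eq. (8) are elementary:

$$G=\frac{2N}{a+\sigma},\qquad N=H+(i\pi-2\xi)\tanh\xi,\qquad H=\begin{cases}2\eta\coth\eta,&c=\cosh\eta,\\ 2\theta\cot\theta,&c=\cos\theta,\\ 2(\eta-i\pi)\coth\eta,&c=-\cosh\eta.\end{cases} \tag{9}$$

The singularity at $c=-1$ is an integrable inverse square root. Since $G=-(t+\delta)^2\partial_t[I/(t+\delta)]$ and $I\to0$ as $t\to\infty$,

$$I(s,t)=(t+\delta)\int_t^\infty\frac{G(t')\,dt'}{(t'+\delta)^2}=\frac1{1-v}\int_v^1G\,dv'. \tag{10}$$

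Thus $I$ is the mean of an elementary function over the interval $[v,1]$.

**Estimates for $N$.** Let $z=a/\sigma$ and $\ln_+z=\max(0,\ln z)$. I claim that

$$\mathrm{Im}\,N\le\pi,\qquad \mathrm{Re}\,N\le\ln_+z+0.03,\qquad -\mathrm{Re}\,N\le\ln(s/a)+\chi . \tag{11}$$

Here $\chi=2\ln_+(2|c|)+2\theta|\cot\theta|$ for $-1<c<0$, and $\chi=0$ otherwise. The first inequality is immediate from Eq. (9).

For the second, $s\ge4$ implies $\xi\ge3.5$, and hence

$$2\xi\tanh\xi=2\xi-\frac{4\xi}{\mathrm e^{2\xi}+1}\ge\ln(\sigma/m^2)-0.013 .$$

Likewise, $a\ge4$ implies $\eta\ge3.5$, and hence

$$2\eta\coth\eta=2\eta+\frac{4\eta}{\mathrm e^{2\eta}-1}\le\ln(a/m^2)+0.013 .$$

This settles $a\ge4$. Since $\mathrm{Re}\,H$ is increasing in $|c|$ for $|c|\ge1$, and is at most 2 for $|c|<1$, smaller $a$ give $\mathrm{Re}\,N\le\ln(4/\sigma)+0.026<0.03$.

For the third, use $2\xi\tanh\xi\le\ln(s/m^2)$. It remains to show that $\mathrm{Re}\,H\ge\ln(4c^2)-\chi$.

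- For $|c|\ge1$, this follows from $4\eta/(\mathrm e^{2\eta}-1)\ge2\mathrm e^{-2\eta}\ge2\ln(1+\mathrm e^{-2\eta})$.
- For $0\le c<1$, it follows from $\theta\cot\theta\ge c\ge\ln(2c)$.
- For $-1<c<0$, it follows from the definition of $\chi$.

Finally, $v=mc/\sqrt{\delta+m^2c^2}$ gives $dv/dc\le m/\sqrt\delta$. Therefore

$$\int\chi\,dv\le\frac{m}{\sqrt\delta}\,(2\ln2+\pi+1)<\frac13. \tag{12}$$

**The light lepton kernel.** Dropping the term $-x(1-x)m^2$ from its positive denominator gives

$$I_{\ell\tau}(0,t)\ge I_0(t)\equiv\int_0^1\frac{(1-x)^2\,dx}{xt+1-x}\ge\frac{4}{3(t+3)}. \tag{13}$$

The last step is Jensen's inequality with weight $3(1-x)^2$. It is therefore enough to prove $|I|\le C(s)I_0$.

Applying Eq. (8) with $m_f=0$, $m_i=1$ and $s=0$ gives

$$I_0-(t-1)I_0'=\frac{2N_0(a_0)}{a_0},\qquad a_0=\frac{(t-1)^2}{t},$$

where

$$N_0(a_0)=\frac{t+1}{t-1}\ln t-2=\int_0^1du\,\ln[1+u(1-u)a_0].$$

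Both $I_0(t)$ and $N_0(a)/a$ are decreasing, and $a\ge a_0$ for $t\ge1$. Hence

$$I_0-(t+\delta)I_0'\ge\frac{2N_0(a)}{a}\qquad(t\ge1). \tag{14}$$

**Heavy states, $v\ge1/3$.** Here $t\ge2\delta$, $a\ge\delta/2$ and $c>1$. Equations (9) and (11), together with $\ln(s/\sigma)<0.004$, give

$$|G|\le\hat G\equiv\frac{2(S+0.03)}{a+\sigma},\qquad S=\sqrt{\ln^2z+\pi^2}.$$

At fixed $a$,

$$\frac{\partial\ln\hat G}{\partial\ln\sigma}=-\frac1{1+z}-\frac{\ln z}{S(S+0.03)} .$$

The last term has modulus at most $1/(2\pi)$. Considering $z\le1$ and $z\ge1$ separately shows that the derivative lies in $[-1,0]$. Thus $\hat G\le C(s)\,\hat G|_{\sigma=35}$.

Set $\sigma=35$ and $\zeta=z/(1+z)$, so that $\zeta>0.014$. The next step is to prove

$$S+0.03\le N_0(a)/\zeta, \tag{15}$$

which is the statement $\hat G|_{\sigma=35}\le2N_0(a)/a$.

Two lower bounds on $N_0$ are needed. The inequality $\ln(1+y)\ge y/(1+y/2)$, followed by Jensen's inequality with weight $6u(1-u)$, gives $N_0\ge(a/6)/(1+a/10)$. Convexity of $\ln(1+\mathrm e^y)$, with $\int_0^1\ln[u(1-u)]\,du=-2$, gives $N_0\ge\ln(1+a/\mathrm e^2)$. Since $35/\mathrm e^2>4.7$, the right side of Eq. (15) is at least as large as each of

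$$\Phi_1=\frac{35}{6+15\zeta},\qquad\Phi_2=\frac{\ln(1+4.7z)}{\zeta}=\int_{-1}^{3.7}\frac{dy}{1+y\zeta}.$$

Both functions are convex in $\zeta$, so they lie above their tangents. The function $S$ is also convex in $\zeta$, being a convex increasing function of $|\ln[\zeta/(1-\zeta)]|$. A tangent therefore exceeds $S+0.03$ on an interval whenever it does so at both ends. Three tangents suffice:

| Range of $\zeta$ | Tangent to | Tangent, rounded down | Its end values | End values of $S+0.03$ |
|---|---|---|---|---|
| $[0.014,\,1/5]$ | $\Phi_1$ at $1/10$ | $5.6-9.34\zeta$ | 5.469, 3.732 | 5.319, 3.464 |
| $[1/5,\,3/4]$ | $\Phi_2$ at $1/2$ | $3.66-0.37\zeta$ | 3.586, 3.382 | 3.464, 3.359 |
| $[3/4,\,15/16]$ | $\Phi_2$ at $6/7$ | $4.6\zeta-0.02$ | 3.430, 4.292 | 3.359, 4.178 |

In the remaining range $z\ge15$, one has $\Phi_2\ge\ln z+1.54$ and $S+0.03\le\ln z+1.48$. This proves Eq. (15).

Combining it with Eq. (14) gives $|G|\le C(s)[I_0-(t+\delta)I_0']$ for all $t\ge2\delta$. Inserting this in Eq. (10) yields $|I|\le C(s)I_0$.

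**Light states, $-1\le v\le1/3$.** Equation (5) shows that $\mathrm{Im}\,I\ge0$. Equations (10) and (11) then give

$$0\le\mathrm{Im}\,I\le\frac{2\pi}{\sigma},\qquad \mathrm{Re}\,I\le\frac{2(\mathrm e^{-1}+0.03)}{\sigma}.$$

For a lower bound on the real part, put $\kappa=s/(4\delta)\ge1$, so that $\ln(s/a)\le\ln(\kappa/v^2)$. Averaging the last inequality of Eq. (11) and using Eq. (12),

$$-\mathrm{Re}\,I\le\frac{2(\ln\kappa+\psi)}{\sigma},\qquad\psi=2+\frac{2v\ln|v|+\tfrac13\Theta(-v)}{1-v},$$

where $\Theta$ is the step function. Since $\psi\ge2-\ln3>0.9$ in this range,

$$|I|\le\frac2\sigma\sqrt{(\ln\kappa+\psi)^2+\pi^2}.$$

The logarithmic derivative of the right side with respect to $\sigma$ again lies in $[-1,0]$. It is therefore enough to take $\sigma=35$, where $\ln\kappa<2.18$. By Eq. (13) and $t\le(1+v)/(1-v)$, it remains to show that

$$\sqrt{(2.18+\psi)^2+\pi^2}\le Y(v)\equiv\frac{35(1-v)}{3(2-v)}. \tag{16}$$

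The function $Y$ is concave and decreasing. There are three cases.

- For $0\le v\le1/3$, the function $\psi=2-2\int_0^1v\,dx/[x+(1-x)v]$ is positive and convex, so the left side is convex. At the two ends, Eq. (16) reads $5.23\le5.83$ and $4.41\le4.66$.
- For $-0.05\le v<0$, one has $2v\ln|v|\le0.3$, so $\psi\le2.634$. The left side is below $5.75$, while $Y\ge5.83$.
- For $v<-0.05$, the tangent at $|v|=1/4$ gives $2v\ln|v|\le\frac12+0.78|v|$, so $\psi\le2.834$. The left side is below $5.92$, while $Y\ge5.97$.

This completes the proof of Eq. (6).

**Optimality.** At large $t$, Eqs. (10) and (5) give

$$t\,I=\ln(t/m^2)+(i\pi-2\xi)\tanh\xi+\tfrac12+o(1),\qquad t\,I_{\ell\tau}(0,t)=\ln t-\tfrac32+o(1).$$

Their ratio tends to 1, so the constant $C=1$ is approached by a sufficiently heavy particle. It is also approached by the unparticle as $d_{\mathcal U}\to2$, because both spectral integrals are then dominated by $t\to\infty$.

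The same expansion shows that the ratio exceeds 1 at large $t$ when $s<\mathrm e^2m_\tau^2$. Some enhancement near threshold is therefore necessary, although $C(s)$ is not claimed to be optimal there.

## IV. Numerical analysis and discussion

The Fermilab measurement [16] improves the Brookhaven limit on the muon EDM, $1.8\times10^{-19}\,e$ cm [17], by a factor 1.5. I therefore take $|d_\mu|<1.2\times10^{-19}\,e$ cm as the direct limit. Molecular data give the indirect limit $|d_\mu|<1.7\times10^{-20}\,e$ cm for a local muon dipole [3].

Power counting indicates that the indirect limit applies even to a massless mediator, since the muon vertex always contains a virtual tau. The comparisons below use only the direct limit, which does not need this argument. Equation (7) gives, in units of $e$ cm:

| Quantity | $C(s)$ | From the direct limit | From the indirect limit |
|---|---|---|---|
| $\lvert d_\tau\rvert$ at threshold | 8.8 | $6.3\times10^{-20}$ | $8.9\times10^{-21}$ |
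| $\lvert d_\tau\rvert$ at 6.3 GeV | 2.8 | $2.0\times10^{-20}$ | $2.9\times10^{-21}$ |
| $\lvert d_\tau\rvert$ above 10.52 GeV | 1 | $7.2\times10^{-21}$ | $1.1\times10^{-21}$ |
| $\lvert d_\tau^W\rvert$ | 1 | $3.2\times10^{-22}$ | $4.5\times10^{-23}$ |

For $\ell=e$, the limit $|d_e|<4.1\times10^{-30}\,e$ cm [4] gives $|d_\tau(s)|<1.2\times10^{-33}\,C(s)\,e$ cm.

These numbers assume that no other source cancels the light lepton EDM. With several mediators, Eq. (7) holds with $|d_\ell|$ replaced by the sum of the moduli of their contributions. Exceeding the table by a given factor thus requires a cancellation in $d_\mu$ by at least that factor.

**Tau electric dipole moment.** At the Belle II energy, the bound is about three orders of magnitude below the Belle sensitivity. It is also more than fifty times smaller than the indirect limit on a contact dipole, and it constrains the real and imaginary parts together.

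References [8,9] quote the static moment. No bound uniform in $\rho$ exists for that quantity, because $I(0,t)$ diverges at the decay threshold $t_*=(1-m)^2$. A bound does exist for the unparticle density (3).

Put $\nu=d_{\mathcal U}-1$ and $U_{fi}=(\sin\pi\nu/\pi)\int_0^\infty t^{\nu-1}I_{fi}(0,t)\,dt$. Performing the $t$ integral gives

$$U_{\tau\mu}=\int_0^\infty\!dw\,\frac{(m^2-\delta w-i0)^{\nu-1}}{w^\nu(1+w)^{2+\nu}},\qquad U_{\mu\tau}=\int_0^1\!dx\,\frac{(1-x)^{1+\nu}}{x^\nu}(1-xm^2)^{\nu-1}.$$

In the first integral, rotate the contour to $w=iy$ and split it at $y=m^2/\delta$. This gives

$$|U_{\tau\mu}|\le\delta^{\nu-1}\left[\frac1{1-\nu}+\frac12\ln\left(1+\frac{\delta^2}{m^4}\right)\right].$$

The second integral satisfies

$$B_\nu\le U_{\mu\tau}\le\delta^{\nu-1}B_\nu,\qquad B_\nu=\frac{(1+\nu)\pi\nu}{2\sin\pi\nu}\ge\frac1{2(1-\nu)}, \tag{17}$$

where the last step uses $\sin\pi\nu\le\pi\nu(1-\nu^2)$. With the physical masses,

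$$|d_\tau(0)|\le2.01\,[1+5.65\,(2-d_{\mathcal U})]\,\frac{m_\mu}{m_\tau}|d_\mu|\le0.8\,|d_\mu|. \tag{18}$$

Hence $|d_\tau(0)|<10^{-19}\,e$ cm for all $1<d_{\mathcal U}<2$, and the bound falls to $1.5\times10^{-20}\,e$ cm as $d_{\mathcal U}\to2$. The divergence at $d_{\mathcal U}=2$ is shared by $d_\mu$, so it cannot produce $d_\tau\sim10^{-18}\,e$ cm.

**Limit from the tau lifetime.** Without a gap, the decay $\tau\to\mu\,\mathcal U$ is open. Its analogue for the muon was studied in Ref. [18]. With $t_+=(1+m)^2$, the width is

$$\Gamma=\int_0^{t_*}\!dt\,\rho\,\frac{\sqrt{(t_+-t)(t_*-t)}}{16\pi}\Big[|\lambda_S|^2(t_+-t)+|\lambda_P|^2(t_*-t)\Big]\ge\frac{|\lambda_S\lambda_P|}{8\pi}\int_0^{t_*}\!dt\,\rho\,(t_*-t)^2 .$$

Suppose that $\int_0^\infty\rho\,I_{\mu\tau}\,dt\le(3R/t_*^3)\int_0^{t_*}\rho\,(t_*-t)^2dt$ for some number $R$, with $I_{\mu\tau}$ taken at $s=0$. Then, restoring units,

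$$\frac{m_\mu}{m_\tau}|d_\mu|\le\frac{3e}{\pi}\,\frac{m_\mu m_\tau^3\,\Gamma}{(m_\tau-m_\mu)^6}\,R=1.16\times10^{-27}\,R\,\mathcal B\ e\,\text{cm}. \tag{19}$$

Here $\mathcal B\le1$ is the branching ratio, and the tau lifetime is taken to be $290.3$ fs. Two values of $R$ are useful.

*For the density (3), $R=(2-d_{\mathcal U})^{-2}$.* This follows from Eq. (17), the inequalities $\delta\ge t_*$ and $\sin\pi\nu\ge\pi\nu(1-\nu)$, and

$$\int_0^{t_*}t^{\nu-1}(t_*-t)^2dt=\frac{2t_*^{\nu+2}}{\nu(\nu+1)(\nu+2)}.$$

*For any nonincreasing density that vanishes above $\Lambda^2$, $R=\frac12\ln^2(\Lambda^2/\delta)+\pi^2/6$.* Such a density is a positive superposition of steps $\Theta(T-t)$ with $T\le\Lambda^2$, so it suffices to treat one step. For $T\ge t_*$, the decay integral equals $t_*^3/3$, and

$$\int_0^TI_{\mu\tau}\,dt\le\int_0^1\frac{dx}{x}(1-x)^2\ln\left[1+\frac{xT}{(1-x)\delta}\right]\le\int_0^1\frac{dx}x\ln\left(1+\frac{x\Lambda^2}\delta\right)\le R .$$

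For $T<t_*$, the decay integral is at least $Tt_*^2/3$, and $\int_0^TI_{\mu\tau}\,dt\le T/(2\delta)$. The required inequality then follows from $\delta\ge t_*$ and $R>1/2$.

For $\Lambda=10$ TeV one has $R<151$. Equations (7) and (19) then give

$$|d_\tau(s)|<1.8\times10^{-25}\,C(s)\ e\,\text{cm} \tag{20}$$

for an unparticle cut off at that scale, uniformly in $1<d_{\mathcal U}\le2$. This uses only $\mathcal B\le1$. It holds whether the unparticle is visible or invisible, and it is unaffected by cancellations in $d_\mu$.

**Tau weak electric dipole moment.** The general bound $3.2\times10^{-22}\,e$ cm is four orders of magnitude below the ALEPH limit. It is also about eight times smaller than the statistical uncertainty projected for FCC-ee, which corresponds to $2.5\times10^{-21}\,e$ cm [19].

Under the assumptions of Eq. (20), the tau lifetime gives $|d_\tau^W|<8\times10^{-27}\,e$ cm. For the density (3) with $d_{\mathcal U}=1.5$, it gives $|d_\tau^W|<2.1\times10^{-28}\,e$ cm. The value quoted at that dimension in Ref. [9] is $2.2\times10^{-24}\,e$ cm for a unit coupling product, which is four orders of magnitude larger.

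## V. Conclusions

The one-loop tau EDM and WEDM induced by a flavor changing spin-0 operator are bounded by the EDM that the same operator gives to the lighter lepton. The bound is independent of the couplings and of the mediator spectrum, and its constant is optimal at Belle II and at the $Z$ pole. Barring cancellations in the muon EDM, it places this mechanism below the projected FCC-ee sensitivity. For gapless unparticles, the tau lifetime lowers the allowed values by several further orders of magnitude.

The analysis is restricted to one loop and to the interaction (1). A flavor diagonal coupling with both scalar and pseudoscalar parts also generates a tau EDM [5,6,20], and Eq. (7) does not constrain it. Within neutral spin-0 exchange at one loop, a signal above the bounds found here would require either such a coupling or a cancellation in the light lepton EDM.

## References

[1] K. Inami et al. (Belle), JHEP 04 (2022) 110, arXiv:2108.11543.

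[2] A. Heister et al. (ALEPH), Eur. Phys. J. C 30, 291 (2003).

[3] Y. Ema, T. Gao and M. Pospelov, Phys. Lett. B 835, 137496 (2022), arXiv:2207.01679; Phys. Rev. Lett. 128, 131803 (2022). The tau limit in the text is rescaled to the measurement of Ref. [4].

[4] T. S. Roussy et al., Science 381, 46 (2023).

[5] M. Hoferichter and G. Levati, Phys. Rev. D 113, 095002 (2026), arXiv:2511.03786.

[6] Z.-L. Huang, X.-Y. Du, X.-G. He, C.-W. Liu and Z.-Y. Zou, Chin. Phys. Lett. 43, 030201 (2026); X.-Y. Du et al., arXiv:2606.01178.

[7] C.-W. Liu and Z.-Y. Zou, arXiv:2610.28400.

[8] A. Moyotl and G. Tavares-Velasco, Phys. Rev. D 86, 013014 (2012), arXiv:1210.1994.

[9] A. Moyotl, arXiv:1208.1343.

[10] M. A. Arroyo-Ureña et al., arXiv:1711.04327.

[11] R. Harnik, J. Kopp and J. Zupan, arXiv:1209.1397.

[12] M. Bauer, M. Neubert, S. Renner, M. Schnubel and A. Thamm, arXiv:2110.10698.

[13] H. Georgi, Phys. Rev. Lett. 98, 221601 (2007); K. Cheung, W.-Y. Keung and T.-C. Yuan, Phys. Rev. Lett. 99, 051803 (2007).

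[14] P. J. Fox, A. Rajaraman and Y. Shirman, Phys. Rev. D 76, 075004 (2007).

[15] A. V. Kotikov, Phys. Lett. B 254, 158 (1991).

[16] D. P. Aguillard et al. (Muon g−2), arXiv:2608.11124.

[17] G. W. Bennett et al. (Muon g−2), Phys. Rev. D 80, 052008 (2009).

[18] D. Choudhury, D. K. Ghosh and Mamta, arXiv:0705.3637.

[19] X.-Y. Du, Z.-Y. Zou, X.-G. He and K. Xie, arXiv:2609.18892.

[20] E. O. Iltan, arXiv:0710.2677.
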